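# Decidable Isomorphism for Infinite Structures Definable with Equality Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isomorphism is decidable for infinite relational structures defined by first-order formulas over an infinite set with equality. This answers a question of Klin, Lasota, Ochremiak and Toruńczyk. An isomorphism between two such structures need not be definable, so we certify its existence indirectly, by *limits*: finite expressions with nested ω-iteration, similar to those used in the verification of depth-bounded protocols. Our main technical result is that two isomorphic structures are instances of one small limit, and that both instances become definable once the atoms are ordered and coloured. The problem is therefore in NEXPTIME, and in NP for explicit inputs of bounded dimension and arity. The result extends to infinite definable signatures, and to all ω-stable structures definable over the ordered rationals.

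## 1 Introduction

Programs that store nonces, process identifiers or database keys have infinite state spaces, yet they often do nothing with these values except compare them. Such state spaces are *definable structures*. Their elements are built from an infinite set of *atoms*, and their relations are given by first-order formulas. Many algorithms on finite graphs carry over to this setting, including those for reachability, minimisation and homomorphism [2, 11]. Isomorphism has been an exception. Its decidability was asked in [11] and, to our knowledge, has remained open even when atoms are compared only for equality.

The natural approaches each fall short. One can search for a definable isomorphism [9], but isomorphic structures may have none. One can restrict both structures to finitely many atoms, but the restrictions of isomorphic structures may have different sizes. One can search for a first-order sentence that separates the structures, but this terminates only on negative instances. What is missing is a finite witness for the positive ones.

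In this paper we provide such a witness and bound its size. It resembles, and takes its name from, a construction used by D'Osualdo and Stutz [6], who represent infinite sets of protocol configurations by *limits*. These are finite expressions in which a component marked with ω is repeated without bound, with fresh names in each copy. A limit serves as a certificate, because checking it involves only boundedly many copies at a time. We use limits to describe a single infinite structure up to isomorphism, and prove that two definable structures are isomorphic exactly when they are instances of one small limit.

Our limits differ from theirs in two ways. In [6] each component sits below a chain of enclosing scopes. Here it may depend on several unrelated components, as an edge depends on its two endpoints. We also put a dense linear order on the copies of each iterated component. The order removes finite symmetries, and Cantor's theorem ensures that it does not affect the isomorphism type.

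The method has three useful features. The certificate is checked by evaluating first-order sentences, with no model theory involved. Its size is exponential in the defining formulas, which places the problem in NEXPTIME. It also handles infinite definable signatures, for which the homomorphism problem is undecidable [11].

**Related work.** Limits for depth-bounded processes originate in [17]. Their completeness, there and in [6], comes from a well-quasi-order. Ours comes from the theory of ω-stable ω-categorical structures of Cherlin, Harrington and Lachlan [4].

The closest structural result is due to Lachlan [12], who showed that such structures are interpretable in a dense linear order when they are coordinatised by indiscernible sets. The decomposition in Section 3.3 is a variant of that known coordinatisation. The new point is that one ordered decomposition can be made definable in two given presentations at once, with explicit bounds.

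These structures are also known to be finitely axiomatisable modulo axioms of infinity [1, 7]. The effectivity results of Cherlin and Hrushovski [5] may offer another route to decidability alone. We know of no such derivation, and of no earlier complexity bound.

Ordering the atoms so that a solution can be chosen definably is a technique from [3, 10]. We apply it to finite covers.

**Outline.** Section 2 introduces definable structures and the results we cite. Section 3 contains the main theorem. Section 4 discusses lower bounds and limitations. Proofs not given in the text are in the Appendix.

## 2 Formal Model

### 2.1 Definable Structures

We take the rationals as atoms and put $\Gamma=\mathrm{Aut}(\mathbb Q,<)$.

**Definition 1 (Definable structure).** A structure over a finite relational signature is *definable* if it is given by a first-order interpretation in $(\mathbb Q,<)$. That is, one formula defines a set of tuples of atoms, one defines an equivalence on that set, and one formula per symbol defines a relation on the quotient. The structure is *equality-definable* if the formulas do not mention $<$.

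Formulas may have parameters. These can be removed in polynomial time at the price of using $<$, because $(\mathbb Q,<)$ with finitely many named points has a parameter-free interpretation in $(\mathbb Q,<)$. We assume this has been done, so that $\Gamma$ acts on the structure by automorphisms. Every equality-definable structure is ω-stable, since interpretations preserve ω-stability.

A finite set of atoms *supports* an element $x$ of a $\Gamma$-set if every $\gamma\in\Gamma$ that fixes the set pointwise also fixes $x$. All $\Gamma$-sets below have finite supports. Each $x$ then has a least support $\mathrm{supp}(x)$. The map $\mathrm{supp}$ is an equivariant bijection from the orbit of $x$ onto the sets of atoms of size $|\mathrm{supp}(x)|$ [2]. The *dimension* of a $\Gamma$-set is the largest size of a least support.

The *explicit form* of a definable structure lists the orbits of its universe with their dimensions, and the orbits of tuples in each relation. It is computed from the formulas in exponential time, by evaluating them on order types.

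For each $k$, fix a partition of $\mathbb Q$ into $k$ dense *colours*. Let $\Gamma_k\le\Gamma$ be the subgroup that preserves every colour.

**Example 2.** Let $A$ be the digraph whose vertices are the pairs $(x,y)$ of distinct atoms, with an edge from each $(x,y)$ to each $(y,z)$. Define $B$ in the same way, with $x,y,z$ ranging over pairs of atoms. The two digraphs are isomorphic. Their dimensions are 2 and 4, so there is no definable bijection between them.

### 2.2 Imaginaries and Rank

Let $A$ be definable and $G=\mathrm{Aut}(A)$. The group $G$ has finitely many orbits on each $A^n$, so $A$ is ω-categorical. In general $G$ is much larger than the image of $\Gamma$.

An *imaginary* is a class of a $G$-invariant equivalence on some $A^n$. As usual, we regard as an imaginary any object on which $G$ acts and whose stabiliser contains that of a finite tuple from $A$. Finite tuples of imaginaries are examples. A *sort* is a finite union of $G$-orbits of imaginaries.

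A partial map on imaginaries is *elementary* if each of its finite restrictions extends to an element of $G$. We write $x\equiv_X x'$ if $\mathrm{id}_X\cup\{x\mapsto x'\}$ is elementary.

The *algebraic closure* $\mathrm{acl}(y)$ is the set of imaginaries with finite orbit under the stabiliser $G_y$. It meets each sort in a finite set. We call sets of the form $\mathrm{acl}(y)$ *closed*, and write $\vee$ for their join. A closed set is itself an imaginary, interalgebraic with each of its generators.

The group $\Gamma$ acts on imaginaries through $G$, with finitely many orbits on each sort. We use three elementary properties.

- **(S1)** If $x\in\mathrm{acl}(y)$, then $\mathrm{supp}(x)\subseteq\mathrm{supp}(y)$. Otherwise, moving an atom of $x$ would give an infinite orbit.
- **(S2)** A sort has only finitely many elements supported by a given finite set.
- **(S3)** If $E=\mathrm{acl}(e)$, then $\equiv_E$ has finitely many classes on each $G_e$-orbit. Indeed, it is an intersection of invariant equivalences of finite index, and the orbit carries only finitely many invariant relations. If the orbit is infinite, so is each class.

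**Fact 3** ([4]; see [15]). *Let $A$ be ω-stable and ω-categorical. The Lascar rank $U(x/E)$ of an imaginary $x$ over a closed set $E$ is finite. Call $x$ independent from $E'\supseteq E$ over $E$ if $U(x/E')=U(x/E)$. Then:*

- *(a) $U(x/E)=0$ iff $x\in E$. The rank does not increase when $E$ grows, and $U(xy/E)=U(x/E\vee\mathrm{acl}(y))+U(y/E)$. If $U(x/E)>0$, then some closed $E'\supseteq E$ lowers the rank by exactly one.*
- *(b) (Stationarity.) Let $x\equiv_E x'$, and let $f$ be an elementary map on $E'\supseteq E$ that fixes $E$ pointwise. If $x$ is independent from $E'$ and $x'$ from $f(E')$, both over $E$, then $f\cup\{x\mapsto x'\}$ is elementary.*
- *(c) (One-basedness.) $U(x/E)=U(x/\mathrm{acl}(x)\cap E)$.*
- *(d) (Definability of types.) For a sort $X$ and a formula $\varphi$, each set $\{\bar x\in X^n : \varphi(z,\bar x)\}$ is definable with parameters from $X$.*

The rank over a set means the rank over its algebraic closure. By (a), the closed subsets of a closed set form a lattice of finite height. The following consequence of (d) is standard.

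**Lemma 4 (Lifting).** *If $A$ is ω-stable, every elementary permutation of a sort is induced by an element of $G$.*

A topological group is *extremely amenable* if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. Permutation groups carry the topology of pointwise convergence.

**Fact 5** ([14, 8]). *The groups $\Gamma$ and $\Gamma_k$ are extremely amenable. Extreme amenability is preserved by arbitrary products and by extensions of topological groups.*

## 3 Limits for Definable Structures

We first state the characterisation of isomorphism and derive its consequences. The rest of the section proves it.

### 3.1 Limits and Certificates

**Definition 6 (Frames).** A *frame* is a countable set of *nodes*, equipped with:

- a labelling by a finite set;
- a strict partial order $\prec$ in which each node has finitely many predecessors, its *ancestors*;
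- a linear order $<$ on each *class*, where two nodes are in the same class if they have the same label and the same ancestors.

A finite set of nodes is *initial* if it contains the ancestors of its members. Its *shape* is its isomorphism type with respect to the labels, $\prec$ and $<$. The shape of a tuple of nodes is the shape of the least initial set containing it, with the entries of the tuple marked.

**Definition 7 (Limits).** A *limit* $L$ consists of:

- a finite set of labels, some of which are *visible*;
- for each label $\lambda$, one rule, of the form $\sigma\triangleright\lambda$ or $\sigma\triangleright\lambda^\omega$, where $\sigma$ is a shape;
- for each relation symbol $R$, a finite set $L_R$ of shapes of tuples.

A frame $Y$ with these labels is an *instance* of $L$ if the following hold for every label $\lambda$, with $\sigma$ the shape in its rule.

- **(I1)** The ancestors of each $\lambda$-node form a set of shape $\sigma$.
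- **(I2)** For each initial set $F$ of shape $\sigma$, the $\lambda$-nodes with ancestor set $F$ form a singleton if the rule is $\sigma\triangleright\lambda$. They form a nonempty dense order without endpoints if the rule is $\sigma\triangleright\lambda^\omega$.

An instance *denotes* the structure on its visible nodes in which $R$ holds of the tuples whose shape is in $L_R$.

The nesting pattern of a limit in [6] corresponds to rules whose shapes are $\prec$-chains.

**Definition 8 (Certificates).** Let $A$ have dimension at most $m$ and at most $N$ orbits under $\Gamma$. Put $k=2^m mN+1$. An *$(m,N)$-certificate* for $A$ and $L$ is an instance of $L$ that denotes $A$ and satisfies the following conditions.

- Its set of nodes is $A\sqcup\Pi$, where $\Pi$ is a $\Gamma$-set of dimension at most $m$ with at most $mN$ orbits.
- Each node has at most $m$ ancestors.
- The labelling, $\prec$ and $<$ are $\Gamma_k$-invariant.

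**Example 9.** For Example 2, take the rules
$$\emptyset\triangleright p^\omega,\qquad \{p<p\}\triangleright u,\qquad \{p<p\}\triangleright v,$$
with $u$ and $v$ visible. Above two nodes $p_1<p_2$, the $u$-node stands for $(p_1,p_2)$ and the $v$-node for $(p_2,p_1)$. Whether two vertices are joined by an edge depends only on the shape of the pair. The $p$-nodes are $\mathbb Q$ in the certificate for $A$, and $\mathbb Q^2$, ordered lexicographically, in the certificate for $B$.

**Theorem 10 (Characterisation of Isomorphism).** *Let $A$ and $B$ be definable structures of dimension at most $m$, with at most $N$ orbits each, and let $A$ be ω-stable. Then $A\cong B$ if and only if both have $(m,N)$-certificates for one limit $L$. One can take $L$ to list only labels and shapes that occur in the certificates.*

**Lemma 11.** *For explicit inputs of size $n\ge2$, dimension at most $m$ and arity at most $r$, such a limit and its two certificates can be guessed and checked in time $n^{\mathrm{poly}(m,r)}$.*

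**Theorem 12.** *Isomorphism of equality-definable structures is decidable in NEXPTIME. For explicit inputs of bounded dimension and arity, it is in NP. Both bounds also hold for pairs of definable structures of which one is ω-stable.*

*Proof.* Compute the explicit forms, guess a limit and two certificates, and check them. Theorem 10 gives correctness. For formulas of length $s$ we have $n\le2^{\mathrm{poly}(s)}$ and $m,r\le\mathrm{poly}(s)$, so Lemma 11 gives both bounds. ∎

**Infinite signatures.** Suppose the relation symbols are indexed by tuples $\bar s$ of atoms, and finitely many equality formulas define the relations $R_{\bar s}$ uniformly in $\bar s$. An isomorphism must now preserve each $R_{\bar s}$ separately. Transition systems of register automata with equality tests have this form, with data values on their transitions.

**Corollary 13.** *Isomorphism of equality-definable structures over such signatures is in NEXPTIME.*

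*Proof.* Form $A^\sharp$ by adding to $A$ a disjoint copy of the atoms. Mark the copy by a unary predicate, and mark each parameter of either input by its own predicate. Replace each family $R_{\bar s}(\bar a)$ by one relation $R(\bar s,\bar a)$. Form $B^\sharp$ likewise.

An isomorphism $A\to B$ extends by the identity on the atoms. Conversely, an isomorphism $f:A^\sharp\to B^\sharp$ restricts to a permutation of the atoms that fixes the parameters. This permutation induces an automorphism $h$ of $B^\sharp$. The map $h^{-1}f$ is the identity on the atoms, so it preserves every $R_{\bar s}$. ∎

### 3.2 Soundness of Limits

A limit determines its instance level by level, and the only choices made on the way are isomorphisms between dense orders.

**Lemma 14.** *Let $Y$ and $Y'$ be instances of one limit.*

1. *Every isomorphism between initial subsets of $Y$ and $Y'$ extends to an isomorphism $Y\to Y'$.*
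2. *The group $\mathrm{Aut}(Y)$ is extremely amenable.*

Applying (1) to the empty map shows that all instances of a limit denote isomorphic structures. This proves the "if" direction of Theorem 10.

### 3.3 Primes and Geometries

From now on $A$ is ω-stable, and $m$, $N$, $k$ are as in Definition 8. We look for the nodes of a frame among the imaginaries of $A$. They must depend only on $G$, because the atoms of two presentations may be unrelated.

Call a closed set $c$ *prime* if it has a greatest proper closed subset, denoted $c^-$. For $a\in A$, let $\Pi(a)$ be the set of primes contained in $\mathrm{acl}(a)$.

**Lemma 15.**

1. *Every closed set is the join of the primes it contains, and $U(c/c^-)=1$ for every prime $c$.*
2. *If a prime is contained in $x\vee y$, for closed sets $x$ and $y$, then it is contained in $x$ or in $y$.*
3. *$|\Pi(a)|\le m$ for every $a\in A$.*

Item (2) is where the atoms matter. It fails in a vector space, where the sum of two independent vectors depends on both. We exclude such dependencies by counting the atoms in supports.

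Put $\Pi=\bigcup_{a\in A}\Pi(a)$, and let $\prec$ be strict inclusion. By (S1) and Lemma 15(3), the sort $\Pi$ has dimension at most $m$ and at most $mN$ orbits under $\Gamma$.

The *geometry* of $c\in\Pi$ is its class under $\equiv_{c^-}$. The geometries partition $\Pi$, and $G$ permutes them. The primes in one geometry have the same ancestors. Write $\Pi_\ell$ for the set of primes in $\Pi$ with exactly $\ell$ ancestors, and $\Pi_{<\ell}$ for those with fewer.

**Lemma 16.**

1. *Every geometry is infinite. Only finitely many geometries have a given set of ancestors, and only finitely many $a\in A$ have a given set $\Pi(a)$.*
2. *Every permutation of $\Pi_\ell$ that maps each geometry onto itself is induced by an element of $G$ that fixes $\Pi_{<\ell}$ pointwise.*

The geometries will be the ω-classes of the frame, so we need to order them. Here the colours are used. A geometry consisting of the atoms and two extra points has no $\Gamma$-invariant dense order without endpoints. With three colours, we can place the two points between the colour classes.

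**Lemma 17.** *One can choose a dense linear order without endpoints on every geometry, so that the family of orders is $\Gamma_k$-invariant.*

### 3.4 Completeness of Limits

Suppose $A\cong B$. Transport the action of $\Gamma$ on $B$ along an isomorphism. We then have two actions $\alpha$ and $\beta$ of $\Gamma$ on $A$ by automorphisms. The results of Section 3.3 apply to each, with the same primes and geometries. We may replace $\beta$ by a conjugate $g\beta g^{-1}$ with $g\in G$, since this only changes the chosen isomorphism.

We build a single frame that is $\Gamma_k$-invariant under both actions, conjugating $\beta$ as we go. Call a frame on $Z=\Pi_{<\ell}$, with ancestor order $\prec$, *good* if:

- **(G1)** it is an instance of a limit;
- **(G2)** each of its automorphisms is induced by an element of $G$;
- **(G3)** it is $\Gamma_k$-invariant under both $\alpha$ and $\beta$.

The main obstacle comes from the finite sets in Lemma 16(1). We must give their members distinct labels, but $G$ may permute different finite sets in a correlated way, for instance subject to parity constraints. An arbitrary labelling could then destroy (G2), and labellings chosen for $\alpha$ and for $\beta$ need not be equivalent.

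Let $X$ be a sort, and let $\pi$ be a $G$-equivariant map with finite fibres from $X$ to the initial subsets of $Z$. A *numbering* is a map $\iota:X\to\mathbb N$ that sends each fibre of size $j$ bijectively onto $\{1,\dots,j\}$.

**Lemma 18 (Numbering).** *Let $Z$ carry a good frame. After conjugating $\beta$ by an element of $G$ that fixes $Z$ pointwise, there is a numbering $\iota$ such that:*

1. *$\iota$ is $\Gamma_k$-invariant under both $\alpha$ and $\beta$;*
2. *every automorphism of the frame is induced by an element of $G$ that preserves $\iota$.*

*Proof.* Let $T$ be the automorphism group of the frame. Let $H$ be the group of elementary permutations of $Z\sqcup X$ whose restriction to $Z$ lies in $T$. It is a closed permutation group, and its elements commute with $\pi$. By Lemma 4, they are all induced by elements of $G$.

The restriction map $H\to T$ is continuous, and it is onto by (G2). Its kernel $K$ is closed and preserves each finite fibre, so $K$ is compact. By the open mapping theorem for Polish groups, $H/K\cong T$ as topological groups.

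The set $\Omega$ of numberings is a product of finite sets, hence compact, and $H$ acts on it continuously. Since $K$ is compact and normal, the orbit space $\Omega/K$ is compact Hausdorff and carries a continuous action of $T$. By (G1) and Lemma 14(2), this action has a fixed point. In other words, some $K$-orbit $O\subseteq\Omega$ is invariant under $H$.

Every $\iota\in O$ satisfies (2). Given $t\in T$, choose $h\in H$ restricting to $t$. Then $h\iota=\kappa\iota$ for some $\kappa\in K$, so $\kappa^{-1}h$ restricts to $t$ and preserves $\iota$.

By (G3), both $\alpha$ and $\beta$ give continuous homomorphisms $\Gamma_k\to H$. They therefore give two continuous actions of $\Gamma_k$ on the compact set $O$. By Fact 5, these have fixed points $\iota$ and $\iota'$ respectively. As $O$ is one $K$-orbit, $\iota=\kappa\iota'$ for some $\kappa\in K$. Lift $\kappa$ to $g\in G$. Then $g$ fixes $Z$ pointwise, and $\iota$ is invariant under $g\beta(\Gamma_k)g^{-1}$. ∎

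Conjugation by such a $g$ does not change the action of $\beta$ on $Z$, so the frame remains good.

*Proof of Theorem 10, "only if".* The empty frame on $\Pi_{<0}$ is good. We extend a good frame on $Z=\Pi_{<\ell}$ to one on $Z\cup\Pi_\ell$.

**Labels.** Apply Lemma 18 to the sort of geometries in $\Pi_\ell$, where $\pi(D)$ is the set of ancestors of the primes in $D$. Give these primes the label $\lambda=(\sigma,\iota(D))$, where $\sigma$ is the shape of $\pi(D)$, and add the rule $\sigma\triangleright\lambda^\omega$. The new classes are exactly the geometries. The new labelling is $\Gamma_k$-invariant under both actions.

**Orders.** Lemma 17 gives one invariant family of dense orders for $\alpha$ and one for $\beta$. On each geometry the two orders are isomorphic, by Cantor's theorem. By Lemma 16(2), some $g\in G$ fixes $Z$ pointwise, preserves each geometry in $\Pi_\ell$, and carries the second family to the first. Conjugate $\beta$ by $g$ and use the first family. This establishes (G3).

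**Condition (G1).** Condition (I1) holds by construction, and the old rules are unaffected. Let $F$ be an initial set with the same shape as $\pi(D)$. By Lemma 14(1), an automorphism of the frame on $Z$ sends $\pi(D)$ to $F$. By Lemma 18(2), it is induced by an element of $G$ that preserves $\iota$. This element sends $D$ to a geometry with ancestors $F$ and with the same label. So (I2) holds.

**Condition (G2).** Let $t$ be an automorphism of the extended frame. Choose $h\in G$ that agrees with $t$ on $Z$ and preserves $\iota$. A geometry is determined by its ancestors and its label, so $h$ and $t$ send each geometry in $\Pi_\ell$ to the same geometry. By Lemma 16(2), the map $th^{-1}$ on $Z\cup\Pi_\ell$ is induced by an element of $G$. Hence so is $t$.

After $m$ steps we have a good frame on all of $\Pi$.

**Visible nodes.** Apply Lemma 18 once more, with $X=A$ and $\pi(a)=\Pi(a)$. Make each $a\in A$ a node with ancestors $\Pi(a)$. Give it a new visible label $\lambda=(\sigma,\iota(a))$, where $\sigma$ is the shape of $\Pi(a)$, and add the rule $\sigma\triangleright\lambda$. The argument for (G1) shows that the resulting frame $Y$ on $A\sqcup\Pi$ is an instance of these rules. It is $\Gamma_k$-invariant under both actions.

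Let $t$ be an automorphism of $Y$. Choose $h\in G$ that agrees with $t$ on $\Pi$ and preserves $\iota$. An element of $A$ is determined by its ancestors and its label, so $h$ and $t$ agree on $A$. Thus $t$ restricts to an automorphism of $A$.

Finally, let $L_R$ be the set of shapes of the tuples in $R$. By Lemma 14(1), two tuples of the same shape are related by an automorphism of $Y$. So they are both in $R$ or both outside it, and $Y$ denotes $A$.

With the action $\alpha$, the frame $Y$ is an $(m,N)$-certificate for $A$. With the action $\beta$, transported back to $B$, it is an $(m,N)$-certificate for $B$ and the same limit. ∎

### 3.5 Algorithmic Aspects

*Proof of Lemma 11.* The node set $Y$ of a certificate has at most $M=(m+1)Nk^m$ orbits under $\Gamma_k$. The orbit of a $q$-tuple is determined by the orbits of its entries and the relative order of their supports. So $Y^q$ has at most $M^q(qm+1)^{qm}$ orbits. For $q=(r+2)(m+2)$, this number is $n^{\mathrm{poly}(m,r)}$.

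We guess $\Pi$ as a list of orbit dimensions. We guess the labelling, $\prec$ and $<$ as lists of $\Gamma_k$-orbits. The limit has at most $M$ labels, and each $L_R$ has at most one shape per orbit of tuples. Every shape has at most $(r+1)(m+1)$ nodes.

The frame axioms, the bound on ancestors, (I1), (I2), and the statement that the frame denotes the input are first-order sentences about $Y$. They use at most $q$ variables and have length $n^{\mathrm{poly}(m,r)}$. Each subformula defines a union of orbits of $Y^q$, so the sentences can be evaluated bottom-up within the same bound. ∎

## 4 Discussion

The problem is PSPACE-hard. A sentence of the theory of equality can be used to define a unary predicate on a one-element structure, and that theory is PSPACE-complete [16]. For explicit inputs the problem is at least as hard as graph isomorphism, which is the case of dimension 0. Hence the NP bound cannot be improved to polynomial time without doing the same for finite graphs.

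### 4.1 Limitations

**Unstable structures.** We do not decide isomorphism for arbitrary structures definable over $(\mathbb Q,<)$. Certificates remain sound for them, since Lemma 14 makes no stability assumption. Our completeness proof uses Fact 3, and it does not cover geometries that carry their own linear or circular order.

**Exact complexity.** A gap remains between PSPACE and NEXPTIME. The algorithm guesses the primes and the numberings, and we have no efficient way to compute them.

## 5 Conclusions and Future Work

Limits give finite, checkable witnesses for isomorphisms that are not themselves definable. They place isomorphism of equality-definable structures in NEXPTIME.

Two questions remain. The first is whether limits can be computed canonically, which might reduce the case of bounded dimension and arity to finite graph isomorphism. The second is the full problem over ordered atoms. The coordinatisation results of Onshuus and Simon [13] suggest a possible replacement for Section 3.3 in that setting.

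# Appendix

## A Proof of Lemma 4

Let $t$ be an elementary permutation of a sort $X$.

We first show that every tuple $z$ has a finite set $X_0\subseteq X$ such that $z'\equiv_{X_0}z$ implies $z'\equiv_X z$. On the orbit of $z$, the relation $\equiv_X$ is the intersection of the invariant equivalences
$$\forall\bar x\in X\ \bigl(\varphi(z,\bar x)\leftrightarrow\varphi(z',\bar x)\bigr).$$
The orbit carries only finitely many invariant relations, so finitely many formulas $\varphi$ suffice. Let $X_0$ contain the parameters that Fact 3(d) provides for $z$ and these formulas. An automorphism fixing $X_0$ preserves the corresponding subsets of $X^n$, as required.

We now argue by back-and-forth. Suppose $t\cup\{\bar a\mapsto\bar b\}$ is elementary, and let $a\in A$. Take $X_0$ for $z=\bar aa$, and choose $g\in G$ that agrees with $t$ on $X_0$ and sends $\bar a$ to $\bar b$. We claim that $t\cup\{z\mapsto gz\}$ is elementary.

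Given a finite $X_1$ with $X_0\subseteq X_1\subseteq X$, choose $g_1\in G$ that agrees with $t$ on $X_1$. Then $g_1^{-1}g$ fixes $X_0$ pointwise, so $g_1^{-1}gz\equiv_X z$. Hence some $g_2\in G$ fixes $X_1$ pointwise and sends $z$ to $g_1^{-1}gz$. The element $g_1g_2$ agrees with $t$ on $X_1$ and sends $z$ to $gz$, which proves the claim.

The backward step is symmetric. In the limit we obtain $g\in G$ such that $t\cup g$ is elementary. Every imaginary is determined by a tuple from $A$, so $g$ induces $t$. ∎

## B Proof of Lemma 14

Let $Y_{<\ell}$ be the set of nodes with fewer than $\ell$ ancestors. It is closed under ancestors and contains every initial set of size $\ell$. By (I1), $Y=Y_{<\ell}$ for large $\ell$.

**(1)** Let $f$ be an isomorphism between initial sets. Suppose $g:Y_{<\ell}\to Y'_{<\ell}$ is an isomorphism that agrees with $f$ where both are defined.

By (I1) and (I2), the classes of nodes with exactly $\ell$ ancestors are indexed by the pairs $(\lambda,F)$ in which $F$ is an initial set of size $\ell$ with the shape required by $\lambda$. The map $(\lambda,F)\mapsto(\lambda,gF)$ is a bijection between these indices for $Y$ and for $Y'$.

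Corresponding classes are both singletons or both countable dense orders without endpoints. Between them, $f$ is a finite order-preserving partial map, so it extends to an order isomorphism by Cantor's theorem. Together these isomorphisms extend $g$ to $Y_{<\ell+1}$, and induction on $\ell$ completes the proof.

**(2)** The same extension step shows that the restriction $\mathrm{Aut}(Y_{<\ell+1})\to\mathrm{Aut}(Y_{<\ell})$ is onto. It is a continuous homomorphism of Polish groups, hence open. Its kernel is the product of the automorphism groups of the new classes, each of which is trivial or isomorphic to $\Gamma$. The claim follows from Fact 5 by induction on $\ell$. ∎

## C Proof of Lemma 15

The rank of a closed set means the rank of any of its generators. A *lower cover* of a closed set is a maximal proper closed subset.

**(1)** A closed set that is neither $\mathrm{acl}(\emptyset)$ nor prime has two distinct lower covers, and it is their join. Induction on height gives the first claim.

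For the second, we show that $U(x/x_0)=1$ whenever $x_0$ is a lower cover of $x$. Suppose $U(x/x_0)=j\ge2$, and choose $E\supseteq x_0$ with $U(x/E)=j-1$. Then $x\not\subseteq E$, so $x\cap E=x_0$. One-basedness gives $U(x/E)=j$, a contradiction.

**(2)** Suppose a prime $c$ is contained in $x\vee y$ but in neither $x$ nor $y$. We first find three elements of rank one, each algebraic over the other two. We then show that no such triple exists.

Since $c\cap x\subseteq c^-$, additivity and one-basedness give
$$U(c/x\vee c^-)=U(c/x)-U(c^-/x)=U(c/c\cap x)-U(c^-/c\cap x)=U(c/c^-)=1.$$
So $c\not\subseteq x\vee c^-$, and likewise $c\not\subseteq y\vee c^-$. We may therefore assume that $x$ and $y$ contain $c^-$. Among all such counterexamples for $c$, choose one with $U(x/c^-)+U(y/c^-)$ minimal.

Neither $x$ nor $y$ equals $c^-$, since otherwise the other would contain $c$. Choose lower covers $x_0$ of $x$ and $y_0$ of $y$ that contain $c^-$. Put
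$$E=x_0\vee y_0,\qquad e_1=x\vee y_0,\qquad e_2=x_0\vee y,\qquad e_3=c\vee E.$$
By minimality, $c$ is contained in neither $e_1$ nor $e_2$, although $c\subseteq e_1\vee e_2$. So $E,e_1,e_2,e_3$ are pairwise distinct. By the proof of (1), each $e_i$ has rank at most one over $E$, hence exactly one. Any two of the $e_i$ have a join of rank two over $E$, and that join is contained in $e_1\vee e_2$. So all three joins coincide.

Let $z_i$ generate $e_i$. The $z_i$ are pairwise independent over $E$, and each is algebraic over the other two. Let $C$ be the support of a generator of $E$. By (S1), automorphisms in $\Gamma$ that fix $C$ pointwise also fix $E$ pointwise. Define
$$\mu_i=\max\{\,|\mathrm{supp}(z)\setminus C| : z\equiv_E z_i\,\}.$$
The maximum exists because supports in one sort have bounded size. By (S2) and (S3), $\mu_i\ge1$.

Choose $z_1'\equiv_E z_1$ and $z_2'\equiv_E z_2$ attaining $\mu_1$ and $\mu_2$. By moving the atoms of $z_2'$ while fixing $C$, we can make their supports disjoint outside $C$. Then $z_1'\notin\mathrm{acl}(z_2')$ by (S1), so $z_1'$ is independent from $z_2'$ over $E$. Stationarity gives $z_1'z_2'\equiv_E z_1z_2$. Elementary maps extend to algebraic closures, so there is $z_3'$ with
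$$z_1'z_2'z_3'\equiv_E z_1z_2z_3.$$

Now $z_1'\in\mathrm{acl}(z_2'z_3')$ and $z_2'\in\mathrm{acl}(z_1'z_3')$. By (S1), every atom of $z_1'$ or $z_2'$ outside $C$ belongs to $\mathrm{supp}(z_3')$. Hence $\mu_3\ge\mu_1+\mu_2>\mu_1$. Exchanging the indices 1 and 3 gives $\mu_1>\mu_3$, a contradiction.

**(3)** Let $c_1,\dots,c_j$ be distinct primes in $\Pi(a)$, listed so that none is contained in an earlier one. By (2), $c_i$ is not algebraic over $c_1,\dots,c_{i-1}$.

For $i=1,\dots,j$ in turn, apply to the whole tuple $(a,c_1,\dots,c_j)$ an element of $G$ that fixes $c_1,\dots,c_{i-1}$ and gives $c_i$ an atom outside their supports. Such an element exists by (S2). At the end, the image of $a$ has at least $j$ atoms in its support, by (S1). Hence $j\le m$. ∎

## D Proof of Lemma 16

**(1)** A prime $c$ is not algebraic over $c^-$, so its geometry is infinite by (S3).

By Lemma 15(1), $c^-$ is the join of the ancestors of $c$. The primes in $\Pi$ with a given $c^-$ form finitely many orbits under the stabiliser of a generator of $c^-$. By (S3), each of these orbits contains finitely many geometries.

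Finally, $\mathrm{acl}(a)$ is the join of $\Pi(a)$, and it meets $A$ in a finite set.

**(2)** By Lemma 4, it suffices to show that the permutation, extended by the identity on $\Pi_{<\ell}$, is elementary. Let $c_1,\dots,c_j\in\Pi_\ell$ be distinct, with images $c_1',\dots,c_j'$. Let $E$ be the join of any finite subset of $\Pi_{<\ell}$ that includes all their ancestors.

A prime in $\Pi_\ell$ is contained in no prime of $\Pi_{<\ell}$ and in no other prime of $\Pi_\ell$. By Lemma 15(2),
$$c_i\not\subseteq E\vee c_1\vee\dots\vee c_{i-1}.$$
Since $U(c_i/c_i^-)=1$, the prime $c_i$ is independent from this join over $c_i^-$. The same holds for $c_i'$ and the corresponding join. Moreover $c_i\equiv_{c_i^-}c_i'$, because the two lie in one geometry. Applying stationarity $j$ times gives $c_1\dots c_j\equiv_E c_1'\dots c_j'$. ∎

## E Proof of Lemma 17

Take one geometry $D$ from each $\Gamma_k$-orbit of geometries. It suffices to order $D$ invariantly under its stabiliser $\Delta$ in $\Gamma_k$, and then transport the order along the orbit.

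Let $C=\mathrm{supp}(D)$, so that $\Delta$ is the pointwise stabiliser of $C$ in $\Gamma_k$. The geometry is determined by any of its primes, so $|C|\le m$. The set $D$ splits into finitely many $\Delta$-orbits, which are of two kinds.

**Singletons.** A prime supported by $C$ is an orbit by itself. Each $\Gamma$-orbit in $\Pi$ contains at most $2^m$ such primes. So there are at most $2^m mN=k-1$ of these orbits.

**Infinite orbits.** In any other orbit, a prime $c$ is determined by the increasing tuple that lists $\mathrm{supp}(c)\setminus C$. These tuples are nonempty. They range over all increasing tuples with prescribed colours and prescribed positions relative to $C$. Order the orbit lexicographically by them. This order is $\Delta$-invariant. It is dense and has no endpoints, because the last coordinate can be moved by an arbitrarily small amount in either direction within its colour.

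There are at least $k$ infinite orbits. Since $D$ is infinite, it contains a prime with an atom outside $C$. Also, $D$ is invariant under every $\gamma\in\Gamma$ that fixes $C$ pointwise. Such a $\gamma$ can give the least of the prime's atoms outside $C$ any of the $k$ colours, and different colours yield different $\Delta$-orbits.

We can therefore arrange the orbits in a sequence in which every singleton lies directly between two infinite orbits. Their ordered sum is a $\Delta$-invariant dense order on $D$ without endpoints. ∎
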